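# The Maxwell–Stefan system as the limit of a particle exchange process: convergence, error estimates and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maxwell–Stefan equations are the standard continuum model of multicomponent diffusion. We derive them from a particle system, for any number of species, arbitrary binary diffusivities $D_{ij}$ and any space dimension $d$. The only microscopic rule is that neighbouring particles of species $i$ and $j$ swap places at rate $D_{ij}$. The particles occupy a line if $d=1$, and a cubic network of long channels if $d\ge2$. For arbitrary initial profiles and all times, the empirical densities approach the set of weak solutions. While a smooth positive solution exists, we prove an error estimate in relative entropy, and we show that for $d\ge2$ the channels have to be long. For $d=1$ the rate is optimal, and the fluctuations are those of the linearized Maxwell–Stefan system with thermal noise.

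**Key words.** Maxwell–Stefan system, hydrodynamic limit, non-gradient system, compensated compactness, relative entropy

**AMS subject classifications.** 60K35, 35K51, 82C22, 76R50

## 1. Introduction

In this paper we obtain the Maxwell–Stefan system as the scaling limit of a nearest-neighbour particle system. Our starting point is the work of Braukhoff, Perugia and Stocker [1]. They approximate cross-diffusion systems by a scheme that keeps the bounds and the entropy structure of [2], and they pass to the limit by a div-curl argument in space-time.

Their main example, the Maxwell–Stefan system, rests on a postulate: each pair of species exerts a friction proportional to its relative velocity. We show that this law follows from random swaps of neighbours. The argument has four steps:

1. an exact friction law for the currents of $(i,j)$-swaps,
2. a space-time $L^2$ bound on all currents,
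3. strong compactness of local densities,
4. a discrete div-curl identity, which gives the limit of the swap currents.

The friction matrix is never inverted in this argument, and vanishing concentrations need no special treatment.

For the Maxwell–Stefan system, local classical solutions were constructed in [3] and global weak solutions in [4]. Weak–strong uniqueness is due to [5], and global regularity for three species was recently proved in [6]. Rigorous derivations usually start from another continuum model, such as the Boltzmann equation near equilibrium [7] or Euler flows with high friction [8]. The closest result is that of Seo [9], who obtained a Maxwell–Stefan equation for two types of locally interacting Brownian particles in one dimension; see also Grigorescu [10]. We know of no published particle derivation for general coefficients and any number of species, or for unequal coefficients in dimension $d\ge2$.

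With equal rates, the exchange process leads to uncoupled heat equations; see, e.g., [11]. With unequal rates and at least three species it is of non-gradient type. The method of Varadhan and Quastel for such systems [12, 13] generally gives the diffusion matrix only through a variational formula. An algebraic convergence rate, with a small exponent, was obtained for one species by Funaki, Gu and Wang [14]. Sharp entropy bounds and non-equilibrium fluctuations were obtained for gradient models in [15, 16].

We use several known ideas. Lemmas 3.5 and 3.7 are versions of standard estimates [13]. Section 4 uses Yau's relative entropy method [17] with a corrected reference measure, as in [18], and its replacement estimates follow Jara and Menezes [15]. Our explicit corrector is a localized count of inversions. Such counts appear as the energy of the ABC model [19] and in the martingales of [9, 10].

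Section 2 states the continuum problem. Section 3 introduces the particle system, states the main results and proves convergence. Section 4 contains the error estimate and the necessity of long channels. Section 5 treats the fluctuations in one dimension.

## 2. General setting

Let $n\ge2$, let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and set $Q_T=(0,T)\times\Omega$. The concentrations take values in $\mathcal D=\{\rho\in[0,1]^n:\sum_i\rho_i=1\}$. The Maxwell–Stefan system reads

$$
\partial_t\rho_i+\nabla\cdot J_i=0,\qquad \nabla\rho_i=\sum_{j}k_{ij}(\rho_iJ_j-\rho_jJ_i),\qquad \sum_iJ_i=0, \tag{2.1}
$$

with no flux through $\partial\Omega$ and $\rho(0)=\rho^0$. We assume the following.

- **(H1)** $k_{ij}=1/D_{ij}$ with $D_{ij}=D_{ji}>0$. The diagonal entries play no role, and we set $D_{ii}=1$.
- **(H2)** $\rho^0:\Omega\to\mathcal D$ is measurable.

**Definition 2.1 (weak solution).** A $\mathcal D$-valued function $\rho\in L^2(0,T;H^1(\Omega)^n)$ is a weak solution if there are $J_i\in L^2(Q_T)^d$ such that the last two equations in (2.1) hold a.e. and

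$$
\int_\Omega(\rho_i(t)-\rho^0_i)\phi\,dx=\int_0^t\!\!\int_\Omega J_i\cdot\nabla\phi\,dx\,ds\qquad\text{for all }t\in[0,T],\ \phi\in H^1(\Omega). \tag{2.2}
$$

The set of weak solutions is denoted by $\mathcal S$.

Eliminating $J$ gives the notion of solution used in [1]. For $u,v\in(\mathbb R^d)^n$ we put

$$
B_\rho(u,v)=\tfrac12\sum_{i,j}k_{ij}\rho_i\rho_j(u_i-u_j)\cdot(v_i-v_j).
$$

If $J_i=\rho_iu_i$ satisfies (2.1), then for every $v$

$$
-\sum_iv_i\cdot\nabla\rho_i=B_\rho(u,v),\qquad B_\rho(v,v)\ge k_{\min}\Big(\sum_i\rho_i|v_i|^2-\Big|\sum_i\rho_iv_i\Big|^2\Big). \tag{2.3}
$$

Constants $C$ never depend on the lattice parameters or on the initial law of the particles.

## 3. The exchange process

We build the particle system in three steps.

**Step 1 (network).** Let $h>0$ and $L\in\mathbb N$ with $Lh\le1$. The points of $Lh\mathbb Z^d$ are the *junctions*, and the axis-parallel lines through them are the *lines*. A *channel* is the part of a line between consecutive junctions. The set $V$ of *sites* consists of the points of $\Omega\cap h\mathbb Z^d$ that lie on a line. A *bond* $b$ is a pair of sites $x_b$ and $y_b=x_b+he_b$, with $e_b$ a coordinate vector.

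A periodicity cell contains $L$ bonds in each direction and $\theta L$ sites, where $\theta=d-(d-1)/L$. Each site has mass $m=L^{d-1}h^d/\theta\le h$. As $Lh\to0$, for each direction $e$,

$$
m\sum_{x\in V}\delta_x\rightharpoonup dx,\qquad \theta m\sum_{b:\,e_b=e}\delta_{x_b}\rightharpoonup dx. \tag{3.1}
$$

For $d=1$ we have $V=\Omega\cap h\mathbb Z$, $\theta=1$ and $m=h$, whatever $L$ is. For $L=1$ the network is the full cubic lattice.

**Step 2 (dynamics).** A configuration $\eta$ assigns a coordinate vector $\eta_x\in\mathbb R^n$ to each site, and $\eta^i_x=1$ means that $x$ holds species $i$. Let $\eta^b$ be the result of swapping the two ends of $b$, and let $\nabla_bZ(\eta)=Z(\eta^b)-Z(\eta)$. The process $\eta(t)$ has the generator

$$
\mathcal LZ=\frac\theta{h^2}\sum_br_b\nabla_bZ,\qquad r_b=D_{ij}\quad\text{if }x_b,y_b\text{ hold the species }i,j.
$$

Since $r_b$ is unchanged by the swap, $\mathcal L$ is symmetric with respect to the counting measure.

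**Step 3 (densities and currents).** Set

$$
\rho^h(t)=m\sum_x\eta_x(t)\delta_x,\qquad w_b=\eta_{x_b}-\eta_{y_b},\qquad w^{ij}_b=\eta^i_{x_b}\eta^j_{y_b}-\eta^j_{x_b}\eta^i_{y_b}.
$$

Thus $r_bw_b^i$ is the current of species $i$ across $b$, and $r_bw_b^{ij}$ is the part due to swaps with species $j$. Checking each pair of species gives the microscopic friction law

$$
\sum_jk_{ij}\,r_bw^{ij}_b=\eta^i_{x_b}-\eta^i_{y_b}. \tag{3.2}
$$

Let $\|\cdot\|_*$ be the dual norm of $C^2_b(\mathbb R^d)$. It metrizes weak convergence of bounded families of measures on $\overline\Omega$. Our only assumption on the initial law is the following.

- **(H3)** $\|\rho^h(0)-\rho^0\|_*\to0$ in probability.

**Theorem 3.1 (Convergence).** *Assume (H1)–(H3). Let $L\to\infty$ and $Lh\to0$; for $d=1$, simply let $h\to0$. Then $\mathcal S\ne\emptyset$ and*

$$
\inf_{\rho\in\mathcal S}\ \sup_{0\le t\le T}\|\rho^h(t)-\rho(t)\|_*\to0\qquad\text{in probability}.
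$$

*If some $\bar\rho\in\mathcal S$ has $\inf\bar\rho_i>0$ for all $i$ and $\nabla\bar\rho\in L^\infty(Q_T)$, then $\mathcal S=\{\bar\rho\}$, so that $\rho^h$ converges to $\bar\rho$.*

The quantitative results are stated in the periodic setting.

- **(H4)** $\Omega=\mathbb T^d$, and $1/h$ is an integer, divisible by $L$ if $d\ge2$. Moreover, $\rho$ is a smooth solution of (2.1) on $[0,T]\times\mathbb T^d$ with positive components.

Under (H4), we write $u_i=J_i/\rho_i$ and $\gamma_{ij}=k_{ij}(u_i-u_j)$. Let $\mu_t$ be the law of $\eta(t)$, and let $\nu_t$ be the product measure with means $\rho(t,x)$. The relative entropy is $H(\mu|\nu)=\sum_\eta\mu\log(\mu/\nu)$, and $H_0=H(\mu_0|\nu_0)$.

**Theorem 3.2 (Error estimate).** *Assume (H1) and (H4). Put $\varepsilon_h=h$ if $d=1$, and $\varepsilon_h=L^{-1/2}+Lh$ if $d\ge2$. Then, for $t\le T$ and Lipschitz functions $\phi$,*

$$
mH(\mu_t|\nu_t)\le C(mH_0+\varepsilon_h),\qquad \mathbb E\big|\langle\rho^h(t)-\rho(t),\phi\rangle\big|^2\le C_\phi(mH_0+\varepsilon_h).
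$$

For $d=1$ and $\mu_0=\nu_0$, the total relative entropy thus stays bounded as the number of particles grows. The mean square error is $O(h)$, which is already the size of the sampling error at $t=0$.

**Proposition 3.3 (Channels of bounded length).** *Assume (H1) and (H4). Let $d\ge2$, fix $L\ge1$, and let $\mu_0=\nu_0$. If $\gamma_{ij}+\gamma_{jl}+\gamma_{li}\not\equiv0$ for three distinct species, then*

$$
\liminf_{h\to0}\ \sup_{t\le T}\ mH(\mu_t|\nu_t)>0.
$$

The last hypothesis holds for suitable data whenever $D_{ij},D_{jl},D_{li}$ are not all equal.

**Remark 3.4.** (i) Let $n=3$, let $\partial\Omega$ be of class $C^{2+\alpha}$, and let $\rho^0\in W_p^{2-2/p}$, $p>d+2$, have positive components and zero normal derivative. By [6, Theorem 1.1], there is a positive solution in $C([0,T];W_p^{2-2/p})$ for every $T$. Theorem 3.1 then gives convergence to this solution for all times.

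(ii) Treating neighbours as independent leads formally to $\partial_t\rho_i=\nabla\cdot\sum_jD_{ij}(\rho_j\nabla\rho_i-\rho_i\nabla\rho_j)$; see [20]. For a trace species, this system averages the $D_{ij}$ arithmetically, whereas (2.1) averages them harmonically. Theorem 3.1 shows that the formal closure gives the wrong limit on the one-dimensional lattice.

### 3.1. A space-time estimate

A family $g=(g_b(t,\eta))$, bounded and piecewise continuous in $t$, is *odd* if $g_b(t,\eta^b)=-g_b(t,\eta)$. Along the process we define

$$
I(g)=\frac{\theta m}h\int_0^T\sum_br_bg_b\,dt,\qquad \mathcal N(g)=\theta m\int_0^T\sum_br_bg_b^2\,dt.
$$

**Lemma 3.5.** *Let $K_0=1+\sup_{h,L}m|V|\log n$. For every odd $g$ and every initial law,*

$$
\mathbb P\big(|I(g)|>K_0+\tfrac12\mathcal N(g)\big)\le2e^{-1/h}.
$$

*Proof.* For a real function $f$, write $f'=f(\eta^b)$. Oddness and Young's inequality give

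$$
\frac1h\sum_\eta r_bg_bf^2=\frac1{2h}\sum_\eta r_bg_b(f-f')(f+f')\le\frac1{2h^2}\sum_\eta r_b(f-f')^2+\frac12\sum_\eta r_bg_b^2f^2.
$$

Hence the symmetric operator $\mathcal L+\theta\sum_br_b(h^{-1}g_b-\frac12g_b^2)$ is nonpositive at each time. By the Feynman–Kac formula, $\mathbb E\exp\big(m^{-1}(I(g)-\frac12\mathcal N(g))\big)\le1$ if the initial law is uniform. Any other initial law has density at most $n^{|V|}$. Markov's inequality for $\pm g$ and $m\le h$ finish the proof. ∎

If $Z(t,\eta)$ is $C^1$ in $t$ and $|\nabla_bZ|\le C$, Dynkin's formula and Doob's inequality give

$$
I(1_{[0,t]}\nabla Z)=mh\Big(Z(t,\eta(t))-Z(0,\eta(0))-\int_0^t\partial_sZ\,ds\Big)-M_t,\qquad \mathbb E\sup_tM_t^2\le Cm. \tag{3.3}
$$

To prove Theorem 3.1, we realize all processes on one probability space. It suffices to show that every sequence of parameters has a subsequence along which the convergence is almost sure. Choose it so that $\sum h<\infty$ and (H3) holds almost surely.

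Apply Lemma 3.5 to all positive rational multiples of $g$ and use the Borel–Cantelli lemma. For any prescribed countable collection of sequences $g=g^h$ and $Z=Z^h$, almost surely,

$$
\limsup|I(g)|\le\big(2K_0\limsup\mathcal N(g)\big)^{1/2},\qquad \sup_t|M_t|\to0. \tag{3.4}
$$

If $g$ is uniformly bounded, a union bound over $s,t\in h^2\mathbb Z$ also shows that, almost surely, for each $a\in\mathbb N$ and all small $h$,

$$
|I(1_{[s,t]}g)|\le K_0/a+Ca(t-s)+Ch\qquad\text{for all }0\le s\le t\le T. \tag{3.5}
$$

The last term accounts for times between grid points.

All test functions and auxiliary parameters below are taken from countable dense sets chosen in advance. We fix an outcome for which (3.4) and (3.5) hold. It remains to show that every subsequence has a further subsequence converging to an element of $\mathcal S$.

### 3.2. Compactness as $h\to0$

For a vector field $\varphi$, let $\varphi_b$ be its $e_b$-component at the midpoint of $b$.

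**Lemma 3.6.** *Along a subsequence, $\sup_t\|\rho^h(t)-\rho(t)\|_*\to0$ and*

$$
I(\varphi w^i)\to\int_{Q_T}J_i\cdot\varphi\,dx\,dt \tag{3.6}
$$

*for all test fields $\varphi$. Here $\rho$ is $\mathcal D$-valued, $J_i\in L^2(Q_T)^d$, $\sum_iJ_i=0$, and (2.2) holds.*

*Proof.* For smooth $\phi$, take $Z=h^{-1}\sum_x\phi(x)\eta^i_x$. Then $mhZ=\langle\rho_i^h,\phi\rangle$ and $\nabla_bZ=(\nabla\phi)_bw_b^i+O(h)$. By (3.3)–(3.5), the functions $\langle\rho^h_i(\cdot),\phi\rangle$ are asymptotically equicontinuous. The Arzelà–Ascoli argument gives $\rho$, which is $\mathcal D$-valued by (3.1).

By (3.1) and (3.4), $\limsup|I(\varphi w^i)|\le C\|\varphi\|_{L^2(Q_T)}$. A diagonal argument on a countable $\mathbb Q$-vector space of fields, dense in $L^2$, gives (3.6). We include in this space all fields used below, in particular $1_{[0,t]}\nabla\phi$. Since $\sum_iw_b^i=0$, we have $\sum_iJ_i=0$. Passing to the limit in (3.3) gives (2.2) for dense sets of $t$ and $\phi$, and hence for all of them. ∎

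Let $\ell=\lfloor L^{1/3}\rfloor$. Let $\bar\eta_b$ be the average of $\eta$ over the *window* of $2\ell$ sites centred at $b$ on its line. It is unchanged by the swap at $b$. For $\Omega'\Subset\Omega$, write $\|a\|_h^2=m\int_0^T\sum_{x_b\in\Omega'}|a_b|^2dt$.

**Lemma 3.7.** *For every continuous $\tilde\rho$ on $\overline{Q_T}$,*

$$
\limsup\|\bar\eta-\tilde\rho\|_h\le C\|\rho-\tilde\rho\|_{L^2(Q_T)}.
$$

*Proof.* Fix a small $\delta>0$ and put $R=\delta/(Lh)$. Consider pairs of bonds with $x_b\in\Omega'$ and $|x_b-x_{b'}|\le\delta$, and put $\Delta=\bar\eta_b-\bar\eta_{b'}$. Join each of the two bonds to the junction at the lower end of its channel. Join these junctions by changing the coordinates in order. Telescoping along this path and inside the two windows gives

$$
\Delta=\sum_cp_cw_c
$$

with deterministic coefficients $|p_c|\le C$.

A given bond $c$ occurs for at most $CL^2R^{d+1}$ pairs. Indeed, if $c$ lies between the junctions, then $d-1$ of their $2d$ coordinates are prescribed. Otherwise $b$ or $b'$ lies within $CLh$ of $c$.

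The quantity $\Delta_c=\Delta+\frac12\nabla_c\Delta$ is unchanged by the swap at $c$. Only bonds with exactly one end in a window change $\Delta$. There are at most $4d$ of them, and each changes it by $O(1/\ell)$. Hence $|\Delta|^2=\sum_cp_cw_c\cdot\Delta_c+O(1/\ell)$, and

$$
\frac{m^2}{\delta^d}\int_0^T\sum_{b,b'}|\Delta|^2dt=I(g)+O(1/\ell),\qquad g_c=\frac{hm}{\theta\delta^dr_c}\sum_{b,b'}p_cw_c\cdot\Delta_c .
$$

The family $g$ is odd. Since $m\delta^{-d}=1/(\theta LR^d)$, we have $|g_c|\le ChLR=C\delta$. By (3.4), the left-hand side has upper limit at most $C\delta$.

Let $\omega_\delta$ be a standard mollifier and set $\hat\eta_b=\frac{\theta m}d\sum_{b'}\omega_\delta(x_b-x_{b'})\bar\eta_{b'}$. Jensen's inequality gives $\limsup\|\bar\eta-\hat\eta\|_h^2\le C\delta$. Each site other than a junction has total weight one in the windows, and the fraction of junctions vanishes. Since also $\theta\to d$, we get $\hat\eta_b-(\omega_\delta*\rho)(t,x_b)\to0$ uniformly. Therefore

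$$
\limsup\|\bar\eta-\tilde\rho\|_h\le C\sqrt\delta+C\|\omega_\delta*\rho-\tilde\rho\|_{L^2((0,T)\times\overline{\Omega'})}.
$$

Let $\delta\to0$. ∎

### 3.3. Limit of the swap currents

Along a line, $\rho_jJ_i-\rho_iJ_j$ is a space-time Jacobian of the cumulative masses. The next lemma is a particle version of the weak continuity of Jacobians.

**Lemma 3.8.** *For test fields $\varphi\in C_c^\infty(Q_T)^d$ and $i\ne j$,*

$$
I(\varphi w^{ij})\to\int_{Q_T}\varphi\cdot(\rho_jJ_i-\rho_iJ_j)\,dx\,dt.
$$

*Proof.* Number the sites of a line by integers. Put $G_s=\frac12\operatorname{sgn}(s)(1-|s|/\ell)_+$ and consider, formally, $F_0=\sum_{x,z}G_{z-x}\eta^i_x\eta^j_z$. We claim that

$$
\nabla_bF_0=\bar\eta_b^jw_b^i-\bar\eta_b^iw_b^j-w_b^{ij}. \tag{3.7}
$$

Take $b=(0,1)$. For $z\notin b$, the difference $G_{z-1}-G_z$ equals $1/(2\ell)$ inside the window and zero outside. So the terms with exactly one site in $b$ change by

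$$
\frac1{2\ell}\sum_{z\in\text{window}\setminus b}(\eta^j_zw_b^i-\eta^i_zw_b^j)=\bar\eta_b^jw_b^i-\bar\eta_b^iw_b^j-\frac1\ell w_b^{ij}.
$$

The terms with both sites in $b$ change by $-2G_1w_b^{ij}=-(1-1/\ell)w_b^{ij}$. This proves (3.7).

Now let $\chi$ vanish within $2\ell$ sites of each junction, equal one beyond $2\ell+\ell^2$ sites, and be linear in between. On a line of direction $e$, put $\Phi=\chi\,\varphi\cdot e$, and define

$$
F=\sum_{\text{lines}}\sum_{x,z}\Phi(t,x)G_{z-x}\eta^i_x\eta^j_z .
$$

No term depends on a junction, so a swap changes only the sum belonging to its own line. Between neighbouring sites, $\Phi$ varies by $O(\ell^{-2}+h)$. Hence $\nabla_bF$ equals $\Phi(t,x_b)$ times the right-hand side of (3.7), up to $O(1/\ell+\ell h)$. The fraction of sites with $\chi\ne1$ is $O(\ell^2/L)\to0$. Thus the odd family

$$
g_b=\varphi_b\big(w_b^{ij}-\bar\eta_b^jw_b^i+\bar\eta_b^iw_b^j\big)+\nabla_bF
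$$

satisfies $\mathcal N(g)\to0$, and $I(g)\to0$ by (3.4). Moreover, $mh(|F|+|\partial_tF|)\le C\ell h\to0$, so $I(\nabla F)\to0$ by (3.3).

We next replace $\bar\eta$ by a smooth $\tilde\rho$, using (3.4) and Lemma 3.7. With (3.6), this gives

$$
\limsup\Big|I(\varphi w^{ij})-\int_{Q_T}\varphi\cdot(\tilde\rho_jJ_i-\tilde\rho_iJ_j)\Big|\le C\|\rho-\tilde\rho\|_{L^2(Q_T)}.
$$

Let $\tilde\rho\to\rho$ in $L^2(Q_T)$. ∎

### 3.4. Identification of the limit

*Proof of Theorem 3.1.* By (3.2), summation by parts along the lines, and Lemma 3.7,

$$
\sum_jk_{ij}I(\varphi w^{ij})=\theta m\int_0^T\sum_b\bar\eta^i_b\,\partial_{e_b}(\varphi\cdot e_b)(t,x_b)\,dt+o(1)\to\int_{Q_T}\rho_i\nabla\cdot\varphi .
$$

Lemma 3.8 now gives the friction law in (2.1) in the sense of distributions. In particular $\nabla\rho\in L^2(Q_T)$, so $\rho\in\mathcal S$. This proves the first assertion.

The second assertion is the weak–strong uniqueness argument of [5], which we recall for our class of solutions. We use the chain rule in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$. For $\rho\in\mathcal S$ and $\delta>0$,

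$$
\frac d{dt}\int_\Omega(\rho_i+\delta)\log(\rho_i+\delta)=\int_\Omega\sum_jk_{ij}\frac{\rho_iJ_i\cdot J_j-\rho_j|J_i|^2}{\rho_i+\delta}.
$$

Letting $\delta\to0$ shows that $J_i=\rho_iu_i$ with $\sqrt{\rho_i}\,u_i\in L^2(Q_T)$, and that

$$
\frac d{dt}\int_\Omega\sum_i\rho_i\log\rho_i=-\int_\Omega B_\rho(u,u).
$$

The velocities $\bar u$ of $\bar\rho$ are bounded, by (2.3). With $v=u-\bar u$, the two equations and (2.3) give

$$
\frac d{dt}\int_\Omega\sum_i\rho_i\log\frac{\rho_i}{\bar\rho_i}=\int_\Omega\Big(-B_\rho(v,v)+\sum_{i,j}k_{ij}\rho_i(\bar\rho_j-\rho_j)\,v_i\cdot(\bar u_i-\bar u_j)\Big).
$$

Since $\sum_i\rho_iv_i=\sum_i(\bar\rho_i-\rho_i)\bar u_i$, the right-hand side is at most $C\|\rho-\bar\rho\|_{L^2}^2$, by (2.3) and Young's inequality. Pinsker's inequality and Gronwall's lemma give $\rho=\bar\rho$. ∎

## 4. Error estimates

We assume (H4), so that $|V|=1/m$. Put $\mathcal E=\varepsilon_h/m$ and $\zeta_x=\eta_x-\rho(t,x)$. Since $H(\mu|\nu_t)\le C/m$ for every $\mu$, we may assume in the proof of Theorem 3.2 that $\varepsilon_h$ is small.

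In this section we take $\ell=\lceil\sqrt L\rceil$ if $d\ge2$. If $d=1$, we take $\ell=\lfloor a/h\rfloor$ with a small constant $a$ fixed in Section 4.3. Then $2\le\ell\le1/(20h)$ and

$$
\frac{h+1/\ell}m\le C\mathcal E,\qquad\text{and for }d\ge2\text{ also}\qquad\frac{\ell/L+Lh}m\le C\mathcal E .
$$

We use the entropy inequality $\alpha E_\mu R\le H(\mu|\nu_t)+\log E_{\nu_t}e^{\alpha R}$. Let $S$ be a sum of $O(1/m)$ bounded $\nu_t$-centred local functions whose supports have bounded overlap. Together with Hoeffding's inequality, the entropy inequality gives

$$
E_\mu(mS)^2\le Cm\big(H(\mu|\nu_t)+1\big). \tag{4.1}
$$

### 4.1. An explicit corrector

Let $\phi(t,x)\in\mathbb R^n$ be smooth. By (2.3), there are unique smooth vector fields $v_i$ with

$$
\sum_j\beta_{ij}\rho_j=\nabla\phi_i-\sum_l\rho_l\nabla\phi_l,\qquad \beta_{ij}:=k_{ij}(v_i-v_j),\qquad\sum_i\rho_iv_i=0. \tag{4.2}
$$

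For $\phi=\lambda:=(\log\rho_i)_i$, system (2.1) gives $v=-u$ and $\beta=-\gamma$.

A superscript $e$ denotes the component in direction $e$. As before, a subscript $b$ denotes the $e_b$-component at the midpoint of $b$. Thus $u_b,v_b,J_b\in\mathbb R^n$, and $\beta_b$ is an antisymmetric $n\times n$ matrix. We also write $(\beta J)_i=\sum_j\beta_{ij}\cdot J_j$.

Let $G$ be odd, Lipschitz on $(0,\infty)$, equal to $\frac12$ on $(0,\frac12]$, and zero on $[1,\infty)$. Let $\chi\equiv1$ if $d=1$, and otherwise let $\chi=\min\{1,\operatorname{dist}(\cdot,\text{junctions})/(\ell h)\}$. For distinct sites $x,z$ on a line of direction $e$, put

$$
K(x,z)=\chi(x)\chi(z)\,G\Big(\frac{(z-x)\cdot e}{\ell h}\Big)\,\beta^e\Big(t,\frac{x+z}2\Big),
$$

so that $K(x,z)^T=K(z,x)$. Define

$$
F^\phi=-\frac h2\sum_{\text{lines}}\sum_{x\ne z}\zeta_x\cdot K(x,z)\zeta_z,\qquad Z^\phi=\sum_x\phi(t,x)\cdot\zeta_x+F^\phi,
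$$

$$
\Theta^\phi_b=-\sum_{z\notin b}\big(K(y_b,z)-K(x_b,z)\big)\zeta_z ,
$$

where the last sum runs over the line of $b$.

A *local average* at $b$ is an expression $\ell^{-1}\sum_za_{bz}\zeta_z$ with bounded deterministic matrices $a_{bz}$, over the sites of that line within $2\ell h$ of $x_b$. For example, $\Theta_b^\phi$ is a local average.

**Lemma 4.1.** *We have*

$$
h^{-1}\nabla_bZ^\phi=\eta_{x_b}\cdot\beta_b\eta_{y_b}+\tau^\phi_b,
$$

*where $\tau^\phi$ is odd and bounded, and $\sum_b|\tau_b^\phi-w_b\cdot\Theta_b^\phi|\le C\mathcal E$.*

*Proof.* Since $\chi$ vanishes at the junctions when $d\ge2$, only the line of $b=(x,y)$ matters. The swap adds $-w_b$ to $\zeta_x$ and $w_b$ to $\zeta_y$. So the terms of $F^\phi$ with one site in $b$ change by $h\,w_b\cdot\Theta^\phi_b$.

The swap exchanges $\zeta_x$ and $\zeta_y$ up to $O(h)$. Hence the terms with both sites in $b$ change by $h\chi(x)\chi(y)\,\zeta_x\cdot\beta_b\zeta_y+O(h^2)$. By antisymmetry, (4.2) and $\sum_iw^i_b=0$,

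$$
\zeta_x\cdot\beta_b\zeta_y=\eta_x\cdot\beta_b\eta_y-w_b\cdot\partial_{e_b}\phi+O(h).
$$

The linear part of $Z^\phi$ changes by $h\,w_b\cdot\partial_{e_b}\phi+O(h^2)$. Finally, $\chi(x)\chi(y)=1$ except on $O(\mathcal E)$ bonds. ∎

### 4.2. Replacement estimates

Let $U=\log\nu_t+F^\lambda$. By Lemma 4.1,

$$
s_b:=h^{-1}\nabla_bU=-\eta_{x_b}\cdot\gamma_b\eta_{y_b}+\tau_b^\lambda
$$

is bounded. For a probability measure $\mu=fe^U$, put

$$
\mathcal F_t(\mu)=\frac\theta{h^2}\sum_b\sum_\eta r_be^U\big(\nabla_b\sqrt f\big)^2 .
$$

We write $R\approx R'$ if, for each $\delta>0$, there is $C_\delta$ such that

$$
|E_\mu(R-R')|\le\delta\mathcal F_t(\mu)+C_\delta\big(H(\mu|\nu_t)+\mathcal E\big)\qquad\text{for all }\mu,t,h,L.
$$

**Lemma 4.2.** *Let $\xi_b,\xi_b'$ be $\nu_t$-centred functions of $(\eta_{x_b},\eta_{y_b})$, bounded by one. Let $|a_{bc}|\le1$ vanish unless $b$ and $c$ lie on the same line with $|x_b-x_c|\le4\ell h$. Then, with $C$ depending only on $d$,*

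$$
E_\mu\Big|\frac1\ell\sum_{b,c}a_{bc}\xi_b\xi'_c\Big|\le C\Big(H(\mu|\nu_t)+\frac1{m\ell}\Big).
$$

*Proof.* Cut the lines into arcs $\Lambda$ of between $\ell$ and $2\ell$ bonds, and let $R_\Lambda$ collect the terms with $b\in\Lambda$. There are $O(1/(m\ell))$ arcs. They split into a bounded number of classes, within each of which the $R_\Lambda$ are $\nu_t$-independent. By the entropy inequality, it suffices to show that $E_{\nu_t}e^{\alpha|R_\Lambda|}\le C$ for some universal $\alpha>0$.

Number the bonds near $\Lambda$ consecutively. The terms with $|b-c|\le1$ contribute $O(1)$. Split the others according to the order of $b,c$ and the parity of the larger index. This gives four martingale sums of the form $\sum_cA_c\xi'_c$, with $A_c=\ell^{-1}\sum_{b\le c-2}a_{bc}\xi_b$, or the same with $\xi$ and $\xi'$ exchanged.

By Hoeffding's lemma and the Cauchy–Schwarz and Jensen inequalities,

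$$
\big(E_{\nu_t}e^{\pm\alpha\sum_cA_c\xi'_c}\big)^2\le E_{\nu_t}e^{2\alpha^2\sum_cA_c^2}\le\max_cE_{\nu_t}e^{C\alpha^2\ell A_c^2}.
$$

Each $\sqrt\ell A_c$ is sub-Gaussian with a universal constant, so the right-hand side is bounded for small $\alpha$. Hölder's inequality combines the four sums. ∎

Consequently, for local averages $A_b$ and bounded centred $\xi_b$,

$$
\sum_b\xi_b\cdot A_b\approx0,\qquad \sum_b|A_b|^2\approx0,\qquad\sum_b(\tau_b^\phi)^2\approx0. \tag{4.3}
$$

Any function dominated by the last two sums and by $\mathcal E$ is also $\approx0$.

**Lemma 4.3.** *If $g$ is odd and bounded and $\sum_bg_b^2\approx0$, then $h^{-1}\sum_bg_b\approx-\frac12\sum_bg_bs_b$.*

*Proof.* With $f'=f(\eta^b)$, the change of variables $\eta\mapsto\eta^b$ gives

$$
E_\mu\big[g_b(1+e^{hs_b})\big]=\sum_\eta g_be^U(f-f').
$$

The left-hand side equals $E_\mu[2g_b+hg_bs_b]+O(h^2)$. By the Cauchy–Schwarz inequality, the right-hand side is bounded in absolute value by

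$$
C\Big(\sum_\eta e^U(\nabla_b\sqrt f)^2\Big)^{1/2}\big(E_\mu g_b^2\big)^{1/2}.
$$

Divide by $2h$, sum over $b$, and use Young's inequality. ∎

**Lemma 4.4.** *(a) For smooth functions $a^e(t,x)\in\mathbb R^n$,*

$$
\theta\sum_b\eta_{x_b}\cdot a^{e_b}(x_b)\approx\sum_x\eta_x\cdot\sum_ea^e(x).
$$

*The same holds with $\zeta$ in place of $\eta$, and for deterministic sums.*

*(b) For bounded deterministic matrices $q_b$, we have $\sum_b\zeta_{x_b}\cdot q_b\zeta_{y_b}\approx0$.*

*Proof.* (a) For $d=1$ the two sides are equal. For $d\ge2$, freeze $a^e$ at the junction $z$ of each cell, at a cost $O(Lh/m)$. If every $\eta_x$ in the cell is replaced by $\eta_z$, the two sides agree, since the cell has $L$ bonds per direction and $\theta L$ sites.

By telescoping along the channels, the error of this replacement is $\sum_cp_c\cdot w_c$, with deterministic $|p_c|\le CL$. Apply Lemma 4.3 to $g_c=hp_c\cdot w_c=O(Lh)$. The two variants follow because $\sum_i\eta_x^i=1$.

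(b) Compare $\zeta_{y_b}$ with the average of $\zeta$ over the $\ell$ sites starting at $y_b$ in direction $e_b$. This average contributes a term $\approx0$, by (4.3). The difference telescopes, and its contribution is

$$
\ell\sum_cA_c\cdot(\zeta_{x_c}-\zeta_{y_c})=\ell\sum_cA_c\cdot(w_c+h\,\partial_{e_c}\rho)+O(\mathcal E).
$$

Here $A_c$ is a local average over sites strictly behind $c$. Hence $g_c=\ell hA_c\cdot w_c$ is odd. By Lemma 4.3 and (4.3), the last expression is

$$
\approx\ell h\sum_cA_c\cdot\Big(\tfrac12w_c\,(\eta_{x_c}\cdot\gamma_c\eta_{y_c})+\partial_{e_c}\rho\Big).
$$

The $i$-th component of the bracket has $\nu_t$-mean $\rho_i(\gamma_c\rho)_i+\partial_{e_c}\rho_i+O(h)$. This is $O(h)$ by (2.1). So (4.3) applies. ∎

**Lemma 4.5.** *Let $P^\phi=\theta\sum_bJ_b\cdot\Theta_b^\phi$. Then*

$$
\frac\theta2\sum_b(w_b\cdot u_b)\tau_b^\phi\approx P^\phi, \tag{4.4}
$$

$$
\mathcal LZ^\phi\approx\sum_x\eta_x\cdot(\nabla\cdot v)+P^\phi, \tag{4.5}
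$$

$$
P^\phi+\partial_tF^\phi\approx\sum_x\zeta_x\cdot\beta J. \tag{4.6}
$$

*Proof.* Since $\sum_i\rho_iu_i=0$, the vector $\frac12w_b(w_b\cdot u_b)$ has $\nu_t$-mean $J_b+O(h)$. Lemma 4.1 and (4.3) give (4.4).

Because $D_{ij}k_{ij}=1$, we have

$$
r_b\,\eta_{x_b}\cdot\beta_b\eta_{y_b}=w_b\cdot v_b,\qquad r_b\,\eta_{x_b}\cdot\gamma_b\eta_{y_b}=w_b\cdot u_b. \tag{4.7}
$$

Therefore

$$
\mathcal LZ^\phi=\frac\theta h\sum_bw_b\cdot v_b+\frac\theta h\sum_br_b\tau_b^\phi .
$$

Summation by parts and Lemma 4.4(a) turn the first term into $\sum_x\eta_x\cdot(\nabla\cdot v)$. By Lemma 4.3, (4.3) and (4.7), the second term is $\approx\frac\theta2\sum_b(w_b\cdot u_b)\tau_b^\phi$. This proves (4.5).

For (4.6), fix $z$ in the definition of $\Theta_b^\phi$ and sum by parts over the bonds not containing $z$. The boundary values are $K(z\mp he,z)=\pm\frac12\beta^e(z)+O(h)$, except at $O(\mathcal E)$ sites. Hence

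$$
P^\phi=\theta\sum_{\text{lines}}\sum_z\Big(\zeta_z\cdot\beta^eJ^e(z)+h\sum_{x\ne z}\partial_eJ^e(x)\cdot K(x,z)\zeta_z\Big)+O(\mathcal E).
$$

By Lemma 4.2, the term of $\partial_tF^\phi$ containing $\partial_tK$ is $\approx0$. So

$$
\partial_tF^\phi\approx h\sum_{\text{lines}}\sum_{x\ne z}\partial_t\rho(x)\cdot K(x,z)\zeta_z .
$$

For $d=1$, the two sums containing $K$ cancel by the continuity equation. For $d\ge2$, each is $O(\ell h/m)=O(\mathcal E)$. Lemma 4.4(a) completes the proof. ∎

### 4.3. The entropy estimate

*Proof of Theorem 3.2.* Write $H=H(\mu_t|\nu_t)$ and $\mu_t=fe^U$, and set

$$
\mathcal H=E_{\mu_t}\log f=H-E_{\mu_t}F^\lambda .
$$

Lemma 4.2 gives $E_{\mu_t}|F^\lambda|\le C_1\ell h\,(H+1/(m\ell))$, with $C_1$ independent of $a$. We may assume $C_1\ell h\le\frac12$; for $d=1$, this fixes $a$. Thus

$$
|\mathcal H-H|\le\tfrac12H+C\mathcal E .
$$

For $t>0$, $\mu_t$ is positive on every communicating class that it charges, so $\mathcal H$ is differentiable. The inequality $\log z\le2(\sqrt z-1)$ and the symmetry of $\mathcal L$ give

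$$
\frac{d\mathcal H}{dt}\le-\mathcal F_t(\mu_t)+E_{\mu_t}W,\qquad W=e^{-U}\mathcal Le^U-\partial_tU .
$$

We claim that $W\approx0$. By Taylor's formula,

$$
W=\mathcal LZ^\lambda+\frac\theta2\sum_br_bs_b^2-\sum_x\eta_x\cdot\partial_t\lambda-\partial_tF^\lambda+O(\mathcal E).
$$

Put $q_{ij}=k_{ij}|u_i-u_j|^2$, and let $q_b$ have the entries $k_{ij}((u_b)_i-(u_b)_j)^2$. By (4.3), (4.4), (4.7) and both parts of Lemma 4.4,

$$
\frac\theta2\sum_br_bs_b^2\approx\frac\theta2\sum_b\eta_{x_b}\cdot q_b\eta_{y_b}-2P^\lambda\approx\sum_x\Big(\eta_x\cdot q\rho-\frac12\rho\cdot q\rho\Big)-2P^\lambda .
$$

Now use (4.5) and (4.6) with $v=-u$ and $\beta=-\gamma$. This gives

$$
W\approx\sum_x\eta_x\cdot\big(-\nabla\cdot u-\partial_t\lambda+q\rho+\gamma J\big)-\sum_x\Big(\frac12\rho\cdot q\rho+\rho\cdot\gamma J\Big).
$$

By (2.1),

$$
-\nabla\cdot u_i-\partial_t\lambda_i=u_i\cdot\nabla\lambda_i=-\sum_j\rho_j\,\gamma_{ij}\cdot u_i .
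$$

Also $(q\rho+\gamma J)_i=\sum_j\rho_j\,\gamma_{ij}\cdot u_i$. So the first bracket vanishes. The second vanishes because $\rho\cdot\gamma J=-B_\rho(u,u)=-\frac12\rho\cdot q\rho$. The claim follows.

Taking $\delta=\frac12$ in the definition of $\approx$ and applying Gronwall's lemma, we obtain

$$
\sup_{t\le T}H(\mu_t|\nu_t)+\int_0^T\mathcal F_t(\mu_t)\,dt\le C(H_0+\mathcal E). \tag{4.8}
$$

This is the first estimate of the theorem. The second follows from (4.1) with $S=\sum_x\phi(x)\zeta^i_x$, since the Riemann sum of $\phi\rho_i$ has error $O(\varepsilon_h)$. ∎

### 4.4. Channels of bounded length

*Proof of Proposition 3.3.* Suppose that $\sup_tmH(\mu_t|\nu_t)\to0$ along a sequence. By (4.1), spatial averages of bounded local functions then have the same limits under $\mu_t$ as under $\nu_t$. For $S_t=m\sum_\eta\mu_t\log\mu_t$, it follows that

$$
S_0-S_T\to\int_{\mathbb T^d}\sum_i\big(\rho_i\log\rho_i\big|_{t=0}-\rho_i\log\rho_i\big|_{t=T}\big)=\int_{Q_T}B_\rho(u,u)=:\mathcal B .
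$$

We now bound the entropy production from below. With $\mu=\mu_t$ and $\mu'=\mu_t(\eta^b)$,

$$
-\dot S_t=\frac{\theta m}{2h^2}\sum_{b,\eta}r_b(\mu-\mu')\log\frac\mu{\mu'}\ge\frac{\theta m}{h^2}\sum_{b,\eta}r_b\frac{(\mu-\mu')^2}{\mu+\mu'} .
$$

By Young's inequality, every odd $g$ therefore satisfies

$$
S_0-S_T\ge\mathbb E\big[2I(g)-\tfrac12\mathcal N(g)\big]. \tag{4.9}
$$

For $g^0_b=\eta_{x_b}\cdot\gamma_b\eta_{y_b}$, identities (4.7) and (2.3) give $\mathbb EI(g^0)\to\mathcal B$ and $\mathbb E\mathcal N(g^0)\to2\mathcal B$. Thus (4.9) is asymptotically an equality for $g^0$. We improve on $g^0$ by adding a circulation at each junction.

After reflecting a coordinate if necessary, there are directions $e\ne e'$ with

$$
\psi:=(\gamma_{ij}+\gamma_{jl}+\gamma_{li})\cdot(e+e')\not\equiv0 .
$$

Place the species $i,j,l$ at a junction $z$ and its neighbours $z+he$, $z+he'$. Swap alternately along the two bonds. After six swaps the configuration is restored, and the values of $g^0$ along this cycle add up to $\psi(t,z)+O(h)$.

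Let $\omega^z$ be the odd family equal to $1$ on these six steps, $-1$ on their reversals, and zero otherwise. Then $\sum_b\omega^z_b=0$ in every configuration. Hence $g^1_b=r_b^{-1}\sum_z\psi(t,z)\omega_b^z$ satisfies $I(g^1)=0$ and $\mathcal N(g^1)\le C$. Moreover,

$$
\theta m\,\mathbb E\int_0^T\sum_br_bg^0_bg^1_b\,dt\to\frac2L\int_{Q_T}\rho_i\rho_j\rho_l\,\psi^2>0 .
$$

For small $\delta>0$, inequality (4.9) with $g=g^0-\delta g^1$ gives $\liminf(S_0-S_T)>\mathcal B$. This is a contradiction. ∎

## 5. The one-dimensional system revisited

Let $d=1$, so that $m=h$ and $\mathcal E=1$. We consider the fluctuation field

$$
Y_t^h(\phi)=\sqrt h\sum_x\phi(t,x)\cdot\big(\eta_x(t)-\rho(t,x)\big).
$$

The natural test functions solve the adjoint of the linearization of (2.1), namely

$$
\partial_t\phi+\partial_xv+\beta J=0, \tag{5.1}
$$

with $v$ and $\beta$ given by (4.2). Modulo multiples of $(1,\dots,1)$, the map $\partial_x\phi\mapsto v$ is symmetric and positive definite for the covariance product of $\rho$. So (5.1) is backward parabolic, and it has a smooth solution for every smooth terminal datum. Put $\sigma(t)=\int_{\mathbb T}B_\rho(v,v)\,dx$.

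**Theorem 5.1 (Fluctuations).** *Assume (H1) and (H4) with $d=1$, and let $\phi$ be a smooth solution of (5.1) on $[s,t]$. For every functional $\Psi$ of the process up to time $s$ with $|\Psi|\le1$,*

$$
\Big|\mathbb E\big[\Psi\,e^{\mathrm i(Y^h_t(\phi)-Y^h_s(\phi))}\big]-e^{-\int_s^t\sigma}\,\mathbb E\Psi\Big|\le C_\phi\sqrt h\,(1+H_0).
$$

If $H_0$ is bounded, the increment is thus asymptotically Gaussian, with variance $2\int_s^t\sigma$, and independent of the past. For $\mu_0=\nu_0$, this determines the limit of all finite-dimensional distributions. They are those of the linearization of (2.1) with the term $\sum_j\sqrt{2k_{ij}\rho_i\rho_j}\,\xi_{ij}$ added to the friction law. Here $\xi_{ij}=-\xi_{ji}$ are space-time white noises, independent for $i<j$. Noise of this type is postulated in fluctuating hydrodynamics [21].

*Proof.* By (4.5), (4.6) and (5.1),

$$
R:=(\partial_t+\mathcal L)Z^\phi\approx\sum_x(\rho\cdot\partial_xv+\phi\cdot\partial_xJ).
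$$

The summand has integral zero, because $-v\cdot\partial_x\rho=B_\rho(u,v)=J\cdot\partial_x\phi$ by (2.3) and (4.2). The sum is therefore $O(1)$, and $R\approx0$.

Let $X=\sqrt h\,Z^\phi$. Then $\nabla_bX=O(h^{3/2})$, so

$$
(\partial_t+\mathcal L)e^{\mathrm iX}=e^{\mathrm iX}\Big(\mathrm i\sqrt h\,R-\frac h2\sum_br_b\big(\eta_{x_b}\cdot\beta_b\eta_{y_b}+\tau^\phi_b\big)^2+O(h^{3/2})\Big).
$$

Write $H=H(\mu_t|\nu_t)$. By (4.1) and Lemmas 4.1 and 4.2, the quadratic term differs from $\sigma$ by at most $C\sqrt h\,(1+H)$ in $L^1(\mu_t)$.

To estimate the first term, let $\mu'$ be the probability measure proportional to $(2+\cos X)\mu_t$ or to $(2+\sin X)\mu_t$. Since $\mu'\le3\mu_t$, we have $H(\mu'|\nu_t)\le C(1+H)$. Since $h^{-2}\sum_b(\nabla_bX)^2\le C$, we also have $\mathcal F_t(\mu')\le C(1+\mathcal F_t(\mu_t))$. Applying $R\approx0$ to these two measures and to $\mu_t$ bounds $E_{\mu_t}[e^{\mathrm iX}R]$. We obtain

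$$
\Big|\frac d{dt}\mathbb Ee^{\mathrm iX}+\sigma\,\mathbb Ee^{\mathrm iX}\Big|\le C\sqrt h\,\big(1+H+\mathcal F_t(\mu_t)\big).
$$

Lemma 4.2 gives $\mathbb E|X-Y_t^h(\phi)|\le C\sqrt h\,(1+H)$. Integrating and using (4.8) from time $s$, we find

$$
\Big|\mathbb Ee^{\mathrm iY_t^h(\phi)}-e^{-\int_s^t\sigma}\,\mathbb Ee^{\mathrm iY_s^h(\phi)}\Big|\le C\sqrt h\,\big(1+H(\mu_s|\nu_s)\big), \tag{5.2}
$$

whatever the law $\mu_s$ is.

Finally, $\tilde\Psi=\Psi e^{-\mathrm iY_s^h(\phi)}$ is a linear combination of the weights $1$, $2+\operatorname{Re}\tilde\Psi$ and $2+\operatorname{Im}\tilde\Psi$. After normalization, each weight defines a process that has generator $\mathcal L$ after time $s$. Its law at time $s$ is at most $3\mu_s$, and so has relative entropy at most $C(1+H_0)$ by (4.8). Apply (5.2) to these three processes. ∎

## 6. Conclusions

We have derived the Maxwell–Stefan system, with any number of species and arbitrary binary diffusivities, from nearest-neighbour swaps whose rates are those diffusivities. Convergence to the set of weak solutions holds in every dimension, for all times, and without any regularity or positivity of the data. For smooth positive solutions we have an error estimate. In one dimension it is optimal, and it leads to the fluctuating Maxwell–Stefan equations.

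For $d\ge2$ the derivation uses long channels, and Proposition 3.3 shows that this requirement cannot be dropped. We do not claim that the rate in $L$ is optimal. Without a regular solution, we do not show that the particle system selects a single weak solution. Reactions, and open systems such as the lung model of [1], are not treated here.
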